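\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\NN}{\mathbb N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Ree}[1]{\mathcal R(#1)}

\begin{document}

\title[A normal form for Rees algebras]{A normal form for the Rees algebra of a monomial almost complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rees algebra, Sylvester forms, almost Cohen--Macaulay, monomial ideals}

\begin{abstract}
Let $I$ be a monomial almost complete intersection of finite colength in $n$ variables. We give a short proof that its Rees ideal is generated by syzygy forms and iterated Sylvester forms, and that its Rees algebra is almost Cohen--Macaulay. This contains the binary and ternary theorems of Simis and Toh\v aneanu. The proof rests on one comparison of exponents. It shows that the Rees algebra of $I$, modulo the Rees algebra of the pure powers, is a free module over a polynomial ring in $n$ variables.
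\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to derive the equations of a class of Rees algebras, and a bound on their depth, from a single elementary lemma.

Let $R=k[x_1,\ldots,x_n]$, where $k$ is any field. A monomial almost complete intersection of finite colength has the form
\[
I=(J,f),\qquad J=(x_1^{a_1},\ldots,x_n^{a_n}),\qquad f=x_1^{b_1}\cdots x_n^{b_n},
\]
where $0\le b_i<a_i$ and at least two of the $b_i$ are positive. Its Rees algebra $\Ree I=R[IT]$ has dimension $n+1$. It is called \emph{almost Cohen--Macaulay} if its depth at the maximal graded ideal is at least $n$. The \emph{Rees ideal} $\mathcal I$ is the kernel of
\[
\pi\colon S=R[t_1,\ldots,t_n,w]\longrightarrow \Ree I,\qquad t_i\mapsto x_i^{a_i}T,\quad w\mapsto fT.
\]
Write $L\subset\mathcal I$ for the set of forms given by the usual generators of the syzygies of $I$.

Simis and Toh\v aneanu \cite[Theorems 2.5, 2.7 and 2.14]{ST} proved that $\mathcal I$ is generated by $L$ and binomial Sylvester forms, and that $\Ree I$ is almost Cohen--Macaulay, in two cases:
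\begin{itemize}
\item $I=(x^d,y^d,x^by^{d-b})$. Here they also show that, for $\gcd(d,b)=1$, the algebra $\Ree I$ is Cohen--Macaulay only for $d=2$.
\item $I=(x^a,y^a,z^a,(xyz)^b)$.
\end{itemize}
We prove the two main assertions for every $I$ as above (Theorem~\ref{main}). We then recover the explicit generators in these two cases, as well as the Cohen--Macaulay criterion. The results of \cite{ST} on Cremona maps are not considered here.

The statements are known, and our contribution is the proof. In two variables the depth bound goes back to Rossi and Swanson \cite{RS}, and minimal resolutions are given in \cite{CD} and \cite{IOSS}. Burity, Simis and Toh\v aneanu \cite{BST} extended the ternary theorem to $n$ variables. The depth bound for arbitrary $I$ was conjectured in \cite[Conjecture 4.15]{HSV} and proved by Lin and Shen \cite{LS}. Ramirez \cite{Ram} has shown that iterated Sylvester forms generate the Rees ideal of any monomial ideal, with a definition that allows a pivot to equal $1$. That paper also gives an algorithm for minimal generators in the present setting.

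The last two papers are the closest to ours. The binomials $P_s$ below, and the priority given to the variable $w$, appear in \cite{LS}. The proof there first finds a Gr\"obner basis of $\mathcal I$. It then checks $S$-pairs for a chain of subideals, examines the successive colons of their initial ideals, and bounds the depth of the first initial ideal by a separate induction. We replace all of these steps by Lemma~\ref{unique}, which shows that
\[
\Ree I/\Ree J\quad\text{is a free } k[t_1,\ldots,t_n]\text{-module}.
\]
The depth bound then follows from one exact sequence. Comparing $\Ree I$ with $\Ree J$ in this way is in the spirit of Vasconcelos' Sally module \cite{Vas}, although our $J$ need not be a reduction of $I$. The determinant identity of Lemma~\ref{add} is a special case of \cite[Proposition 2.7 and Theorem 3.2]{Ram}. We prove it again, and we add an argument that keeps all pivots nonconstant.

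Apart from textbook facts on depth and the Hilbert--Burch theorem (see \cite{BH}), we use only the following classical result on ideals generated by a regular sequence (see \cite{Bar}):
\begin{quote}
$(*)$\quad The ring $\Ree J$ is Cohen--Macaulay of dimension $n+1$, and the kernel of $R[t_1,\ldots,t_n]\to\Ree J$ is generated by the Koszul forms $x_i^{a_i}t_j-x_j^{a_j}t_i$.
\end{quote}

The first section sets up the two tools, Sylvester forms and the normal form. The second proves the theorem and then specializes it to binary and uniform ideals.

\section{The two tools}

Vectors are compared componentwise, and $\epsilon_1,\ldots,\epsilon_n$ are the unit vectors. For $\gamma\in\mathbb Z^n$ we write $\gamma=\gamma_+-\gamma_-$ for the decomposition into positive and negative parts, and we set $|\gamma|=\sum_i\gamma_i$ and $\ba\gamma=(a_1\gamma_1,\ldots,a_n\gamma_n)$. Let $\bb=(b_1,\ldots,b_n)$.

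For $0\ne s\in\NN^n$ put
\[
v(s)=\ba s-|s|\,\bb,\qquad h_s=x^{v(s)_+}w^{|s|},\qquad P_s=h_s-x^{v(s)_-}t^s.
\]
Then $v$ is additive and $P_s\in\mathcal I$. We call $h_s$ a \emph{head}. Note that no head involves the $t_i$. The set $L$ consists of the Koszul forms in $(*)$ and the binomials
\[
P_{\epsilon_i}=x_i^{a_i-b_i}w-(f/x_i^{b_i})\,t_i,\qquad 1\le i\le n.
\]

\subsection{Sylvester forms}

\begin{Definition}
Let $\alpha,\beta\in R$ be coprime nonconstant monomials, called the \emph{pivots}. Suppose that $G,H\in S$ satisfy
\[
\begin{bmatrix}G\\H\end{bmatrix}=\mathcal M\begin{bmatrix}\alpha\\ \beta\end{bmatrix}
\]
for a $2\times2$ matrix $\mathcal M$ over $S$. Then $\det\mathcal M$ is a \emph{Sylvester form} of $G$ and $H$. An \emph{iterated Sylvester form} is one obtained from $L$ by finitely many such steps.
\end{Definition}

We say that $s$ and $s'$ \emph{cross} if there are indices $i,j$ with
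\[
v(s)_i<0<v(s')_i\qquad\text{and}\qquad v(s)_j>0>v(s')_j.
\]

\begin{Lemma}\label{add}
Let $s,s'\in\NN^n$ be nonzero. If they cross, then $P_{s+s'}$ is a Sylvester form of $P_s$ and $P_{s'}$. If they do not, then $h_s$ or $h_{s'}$ divides $h_{s+s'}$.
\end{Lemma}

\begin{proof}
Write $v=v(s)$ and $v'=v(s')$, and consider the coprime monomials
\[
\alpha=\gcd(x^{v_+},x^{v'_-}),\qquad \beta=\gcd(x^{v_-},x^{v'_+}).
\]
Crossing means that neither is $1$. We have
\[
\begin{bmatrix}P_s\\P_{s'}\end{bmatrix}=
\begin{pmatrix}h_s/\alpha&-x^{v_-}t^s/\beta\\ -x^{v'_-}t^{s'}/\alpha&h_{s'}/\beta\end{pmatrix}
\begin{bmatrix}\alpha\\ \beta\end{bmatrix}.
\]
The exponent of $x_i$ in $\alpha\beta$ is $\min\{|v_i|,|v'_i|\}$ if $v_iv'_i<0$, and is $0$ otherwise. This is exactly the amount that cancels in $v_i+v'_i$, so $x^{v_\pm+v'_\pm}=\alpha\beta\,x^{(v+v')_\pm}$. Hence the determinant is $P_{s+s'}$, and $h_{s+s'}=(h_s/\alpha)(h_{s'}/\beta)$. Both assertions follow.
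\end{proof}

\subsection{The normal form}

A monomial of $S$ is \emph{reduced} if it is divisible by $w$ but by no head.

\begin{Lemma}\label{unique}
Let $M$ be a reduced monomial and $M'$ a monomial with $\deg_wM'\le\deg_wM$. If $\pi(M')=\pi(M)$, then $M'=M$.
\end{Lemma}

\begin{proof}
Write $M=x^ct^ew^r$ and $M'=x^{c'}t^{e+\gamma}w^{r-j}$, with $\gamma\in\mathbb Z^n$ and $0\le j\le r$. The equality $\pi(M)=\pi(M')$ says that
\[
|\gamma|=j\qquad\text{and}\qquad c+j\bb=c'+\ba\gamma.
\]
If $\gamma=0$, then $M=M'$. Otherwise $|\gamma_+|\ge\max\{j,1\}$, so we can choose $s\in\NN^n$ with $s\le\gamma_+$ and $|s|=\max\{j,1\}\le r$. The vector $c+j\bb$ is nonnegative and at least $\ba\gamma$, hence at least $\ba s$. Thus $v(s)\le\ba s-j\bb\le c$. So $h_s$ divides $M$, a contradiction.
\end{proof}

A set $\Sigma\subset\NN^n\setminus\{0\}$ is \emph{complete} if every head is divisible by some $h_s$ with $s\in\Sigma$. From now on $t$ stands for $t_1,\ldots,t_n$.

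\begin{Proposition}\label{normal}
\begin{enumerate}
\item[{\rm (i)}] $\Ree I/\Ree J$ is a free $k[t]$-module.
\item[{\rm (ii)}] If $\Sigma$ is complete, then $\mathcal I$ is generated by the Koszul forms and the $P_s$ with $s\in\Sigma$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $V\subset S$ be the $k$-span of the reduced monomials. Since no head involves $t$, it is a free $k[t]$-module, with basis the reduced monomials of the form $x^cw^r$.

Let $\Sigma$ be complete (for (i), take $\Sigma=\NN^n\setminus\{0\}$), and set $\mathcal P=(P_s: s\in\Sigma)\subset\mathcal I$. A monomial divisible by a head is congruent modulo $\mathcal P$ to a monomial of smaller $w$-degree. By induction on that degree,
\[
S=\mathcal P+R[t]+V.
\]
By Lemma~\ref{unique}, $\pi$ takes the reduced monomials to distinct monomials of $R[T]$, none of which is the image of a monomial of $R[t]$. Therefore $\pi$ is injective on $V$ and
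\[
\Ree I=\Ree J\oplus\pi(V)
\]
as $k[t]$-modules. This gives (i). It also gives $\mathcal I=\mathcal P+(\mathcal I\cap R[t])$, and (ii) follows from $(*)$.
\end{proof}

\section{Monomial almost complete intersections}

\begin{Theorem}\label{main}
Let $I\subset k[x_1,\ldots,x_n]$ be a monomial almost complete intersection of finite colength.
\begin{enumerate}
\item[{\rm (a)}] The Rees ideal $\mathcal I$ is generated by $L$ and finitely many binomial iterated Sylvester forms.
\item[{\rm (b)}] $\Ree I$ is almost Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $\Sigma$ be the set of those $s$ for which $h_s$ is divisible by no head of smaller $w$-degree. This set is complete, by induction on the $w$-degree. By Proposition~\ref{normal}(ii), and since $S$ is Noetherian, it suffices to show that $P_s$ is an iterated Sylvester form whenever $s\in\Sigma$ and $|s|\ge2$.

Write $s=s'+s''$ in any way with $s',s''\in\NN^n$ nonzero. Since $s\in\Sigma$, Lemma~\ref{add} shows that $s'$ and $s''$ cross, say
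\[
v(s')_i<0<v(s'')_i\qquad\text{and}\qquad v(s')_j>0>v(s'')_j.
\]
These inequalities force $s''_i\ge1$, $b_j>0$ and $i\ne j$. Hence $s'+\epsilon_i\le s$. Moreover $s'$ crosses $\epsilon_i$, because $v(\epsilon_i)_i=a_i-b_i>0$ and $v(\epsilon_i)_j=-b_j<0$. Thus $P_{s'+\epsilon_i}$ is a Sylvester form of $P_{s'}$ and $P_{\epsilon_i}\in L$. Starting with any unit vector $s'\le s$ and repeating this step, we reach $P_s$.

(b) Set $\fn=(x_1,\ldots,x_n,t)\subset R[t]$, and consider the exact sequence of $R[t]$-modules
\[
0\longrightarrow\Ree J\longrightarrow\Ree I\longrightarrow F\longrightarrow0.
\]
By $(*)$, $H^i_\fn(\Ree J)=0$ for $i\le n$. By Proposition~\ref{normal}(i), the elements $t_1,\ldots,t_n$ of $\fn$ form a regular sequence on $F$, so $H^i_\fn(F)=0$ for $i<n$. This does not require $F$ to be finitely generated: if $t_1$ is regular on $F$ and $H^{i-1}_\fn(F/t_1F)=0$, then $t_1$ acts injectively on the $\fn$-torsion module $H^i_\fn(F)$, which must therefore vanish.

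It follows that $H^i_\fn(\Ree I)=0$ for $i<n$. So the ideal $\fn\Ree I$ of the Noetherian ring $\Ree I$ has grade at least $n$, and so does the maximal graded ideal, which contains it.
\end{proof}

The proof of the theorem is now finished. To list the generators in a particular case, one only has to exhibit a finite complete set. We do this for the two families of \cite{ST}.

\subsection{Two variables, one degree}

Let $I=(x^d,y^d,x^by^{d-b})\subset k[x,y]$, with $0<b<d$. Here
\[
v(s)=(\lambda(s),-\lambda(s)),\qquad \lambda(s)=(d-b)s_1-bs_2.
\]
Start with the pair $(p,q)=(\epsilon_1,\epsilon_2)$, for which $\lambda(p)>0>\lambda(q)$, and form $p+q$. If $\lambda(p+q)=0$, stop. Otherwise replace $p$ by $p+q$ if $\lambda(p+q)>0$, replace $q$ by $p+q$ if $\lambda(p+q)<0$, and repeat. On the numbers $\lambda(p)$ and $-\lambda(q)$ this is the subtractive Euclidean algorithm, so it terminates. At each stage $p$ and $q$ cross, so $P_{p+q}$ is a Sylvester form of $P_p$ and $P_q$. Let $\Sigma$ consist of $\epsilon_1$, $\epsilon_2$ and all the sums formed.

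\begin{Corollary}\label{binary}
Let $I=(x^d,y^d,x^by^{d-b})$ and $\Sigma$ be as above.
\begin{enumerate}
\item[{\rm (i)}] The $P_s$ with $s\in\Sigma$ generate $\mathcal I$. Their number is one more than the sum of the quotients in the Euclidean algorithm for $(d,b)$.
\item[{\rm (ii)}] $\Ree I$ is Cohen--Macaulay if and only if $d=2b$. When $\gcd(d,b)=1$, this means $d=2$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) We check that $\Sigma$ is complete. Let $0\ne s=\mu p+\nu q$ with $\mu,\nu\in\NN$. Every $s$ has this form for the initial pair. By symmetry assume $\lambda(p+q)\ge0$. There are three cases.
\begin{itemize}
\item If $\mu>\nu$, then $\lambda(s)\ge\lambda(p)$ and $|s|\ge|p|$, so $h_p\mid h_s$.
\item If $\mu\le\nu$ and $\lambda(p+q)>0$, write $s=\mu(p+q)+(\nu-\mu)q$ and pass to the next pair.
\item If $\mu\le\nu$ and $\lambda(p+q)=0$, then either $\mu=0$ and $h_q\mid h_s$, or $\mu\ge1$ and $h_{p+q}=w^{|p+q|}$ divides $h_s$.
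\end{itemize}
So Proposition~\ref{normal}(ii) applies. The Koszul form is redundant, being equal to $y^bP_{\epsilon_1}-x^{d-b}P_{\epsilon_2}$.

For the count, note that the subtractive algorithm for $(d,b)$ takes as many steps as the sum of the quotients. Its first step leads to $(d-b,b)$, and each later step produces one sum.

(ii) If $d=2b$, then by (i) the height two ideal $\mathcal I$ is generated by the $2$-minors of
\[
\begin{pmatrix}x^b&t_1&w\\ y^b&w&t_2\end{pmatrix},
\]
so $\Ree I$ is Cohen--Macaulay by the Hilbert--Burch theorem.

Conversely, suppose that $\Ree I$ is Cohen--Macaulay, and localize it at the maximal graded ideal. The following relations hold in this ring:
\[
x^dt_2=y^dt_1,\qquad w^d=t_1^bt_2^{d-b},\qquad y^dw^2=f^2t_1+fw\,(t_2-x^d).
\]
By the first two, $t_1,\ t_2-x^d,\ y^d$ is a system of parameters, hence a regular sequence. The third then gives $w^2\in(t_1,t_2-x^d)$, so $w^2$ vanishes modulo $(x,y,t_1,t_2)$. Modulo these variables, $P_s$ becomes $w^{|s|}$ if $\lambda(s)=0$, and becomes $0$ otherwise. By (i), some $s\ne0$ with $|s|\le2$ satisfies $\lambda(s)=0$. It must be $s=(1,1)$, and so $d=2b$.
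\end{proof}

\begin{Example}
For $(d,b)=(14,3)$ the set $\Sigma$ consists of
\[
(1,0),\ (0,1),\ (1,1),\ (1,2),\ (1,3),\ (1,4),\ (2,7),\ (3,11),
\]
with $\lambda=11,-3,8,5,2,-1,1,0$ respectively. Up to sign, the corresponding $P_s$ are the eight binomials of \cite[Example 2.6]{ST}.
\end{Example}

\subsection{Uniform exponents}

Let $I=(x_1^a,\ldots,x_n^a,(x_1\cdots x_n)^b)$, with $0<b<a$. We identify a subset $A\subset\{1,\ldots,n\}$ with its indicator vector. The following generators were found in \cite{ST} for $n=3$ and in \cite{BST} in general.

\begin{Corollary}
Set $m=\min\{n,\lceil a/b\rceil\}$. Then $\mathcal I$ is generated by the Koszul forms and the $P_A$ with $1\le|A|\le m$. If $1\le|A|<m$ and $i\notin A$, then $P_{A\cup\{i\}}$ is a Sylvester form of $P_A$ and $P_{\epsilon_i}$.
\end{Corollary}

\begin{proof}
The vector $v(A)$ has entries $a-|A|b$ on $A$ and $-|A|b$ elsewhere. If $1\le|A|<m$, the former are positive. So $A$ crosses $\epsilon_i$ for $i\notin A$, which proves the second assertion.

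For the first, we check completeness. Given $s\ne0$, put $\rho=\min\{|s|,n\}$. If $a\le\rho b$, then $m=\lceil a/b\rceil\le\rho$, and $h_A=w^m$ divides $h_s$ whenever $|A|=m$.

Suppose that $a>\rho b$. Let $\mu=\max_is_i$ and $A=\{i:s_i=\mu\}$. The support of $s$ has at most $\rho$ elements, so $|A|\le\rho\le m$ and $|s|\le|A|+(\mu-1)\rho$. For $i\in A$ we get
\[
v(s)_i=a\mu-|s|b\ \ge\ a-|A|b+(\mu-1)(a-\rho b)\ \ge\ v(A)_i.
\]
Hence $h_A\mid h_s$.
\end{proof}

In three variables, with $a>2b$, the generators besides $L$ are therefore
\[
(xy)^{a-2b}w^2-z^{2b}t_1t_2,\qquad (xz)^{a-2b}w^2-y^{2b}t_1t_3,\qquad (yz)^{a-2b}w^2-x^{2b}t_2t_3,
\]
and one cubic. The cubic is $w^3-(xyz)^{3b-a}t_1t_2t_3$ if $a\le3b$, and $(xyz)^{a-3b}w^3-t_1t_2t_3$ if $a>3b$. This is the list in the proof of \cite[Theorem 2.14]{ST}.

\end{document}
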